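\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\GA}{{\rm GA}}
\newcommand{\EA}{{\rm EA}}
\newcommand{\BA}{{\rm BA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\SA}{{\rm SA}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SLIN}{{\rm SLIN}}
\newcommand{\Af}{{\rm Aff}}
\newcommand{\Tr}{{\rm Tr}}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{example}{Example}

\title{A short proof that $4$-triangular automorphisms\\ are normally co-tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lewis proved that, in characteristic zero, the normal closure of a nontrivial
$4$-triangular element of the special automorphism group of $\A^n$ contains
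the special linear group. We give a short, self-contained proof, which does
not pass through the cases of fewer triangular factors. We apply the same
iterated commutator to a translation and to its conjugate by the given
automorphism. Both sequences reach the identity, and at the last step where
they differ, their quotient commutes with a conjugate of a translation. Any
such element normally generates the special tame group.
\end{abstract}

\section{Introduction}

Fix a field $\K$ of characteristic zero and an integer $n \geq 2$, and write
$\GA_n(\K)$ for the group of polynomial automorphisms of $\A^n$. We are
concerned with the following subgroups:
\begin{itemize}
\item the affine group $\Af_n(\K)$ and the triangular group $\BA_n(\K)$;
\item the tame group $\TA_n(\K)$, which these two generate;
\item the group $\SA_n(\K)$ of \emph{special} automorphisms, whose Jacobian
determinant is $1$;
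\item the group $\SLIN_n(\K)=\langle \SL_n(\K)\rangle^S$, where
$\langle\,\cdot\,\rangle^S$ stands for normal closure in $\SA_n(\K)$.
\end{itemize}
How large the normal closure of a tame automorphism must be depends on the
number of triangular factors needed to write it.

\begin{definition}[\cite{EdoLewis,Lewis}]
An \emph{$m$-triangular} automorphism is a product
$\alpha_0\tau_1\alpha_1\cdots\tau_m\alpha_m$ with every $\alpha_i$ affine and
every $\tau_i$ triangular. An element $\theta\in\SA_n(\K)$ is
\emph{normally co-tame} when $\langle\theta\rangle^S$ contains $\SLIN_n(\K)$.
\end{definition}

Factors may be trivial, so the $4$-triangular automorphisms include the
$m$-triangular ones for all $m\leq 4$.

Danilov \cite{Danilov} found a $13$-triangular automorphism whose normal
closure in $\SA_2(\mathbb C)$ is proper and nontrivial. Furter and Lamy
\cite{FurterLamy} proved that generic $m$-triangular elements behave in the
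same way once $m\geq 7$, whereas every nontrivial $4$-triangular element
normally generates $\SA_2(\mathbb C)$. In dimension three, the special tame
group is not simple by work of Lamy and Przytycki \cite{LamyPrzytycki}. On the
other hand, Blanc \cite{Blanc} showed that a nontrivial \emph{closed} normal
subgroup of $\SA_n(\K)$ contains all special tame automorphisms. Our subject is
the extension to every dimension of the $4$-triangular result of Furter and
Lamy, which is due to Lewis \cite{Lewis}.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\theta\in\SA_n(\K)$ be $4$-triangular, with $\theta\neq\id$. Then $\theta$
normally generates the group $\TA_n(\K)\cap\SA_n(\K)$, and
$\langle\theta\rangle^S=\SLIN_n(\K)$. In particular, $\theta$ is normally
co-tame.
\end{theorem}

(For $n=1$ the group $\SLIN_1(\K)$ is trivial, and normal co-tameness is
automatic.)

The proof in \cite{Lewis} treats in turn affine, triangular, parabolic,
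$2$-triangular, $3$-triangular and $4$-triangular maps. Three of these cases
are inductions on a vector-valued degree, and the last first requires a
reduction to words of a special shape. Each induction has to keep an element of
the normal subgroup in the right shape while preventing it from becoming the
identity.

We instead follow two elements that are merely \emph{congruent} modulo the
normal subgroup, and let both become the identity. Each of them is conjugate to
a triangular map, so degrees need only be examined for one triangular map at a
time (Lemma~\ref{lem:triangular}). Comparing the two at the last step where
they differ leads directly to a single base case (Lemma~\ref{lem:centralizer}).

This comparison is the only idea we claim as new. Lowering degrees by
commutators with translations, and choosing a translation that passes through a
triangular factor, are techniques of \cite{FurterLamy,EdoLewis,Lewis}, and our
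two lemmas condense computations found there. We prove both in full. The
results of \cite{Lewis} on positive characteristic and on exponential
automorphisms are not considered here.

\section{Preliminaries}

We regard automorphisms as maps $\K^n\to\K^n$, multiply them by composition,
and put $[\phi,\psi]=\phi^{-1}\psi^{-1}\phi\psi$. We use the following standard
notions.

\begin{itemize}
\item The translations form a normal subgroup $\Tr_n(\K)$ of $\Af_n(\K)$. Any
two nontrivial translations are conjugate under $\SL_n(\K)$, which is
transitive on $\K^n\setminus\{0\}$.

\item An automorphism is \emph{triangular} if, for each $i$, its $i$-th
component is $a_ix_i+P_i(x_1,\ldots,x_{i-1})$ with $a_i\in\K^*$. It is
\emph{unitriangular} if it lies in the kernel of the homomorphism
$\BA_n(\K)\to(\K^*)^n$ given by $(a_1,\ldots,a_n)$.

\item An automorphism is \emph{elementary} if it adds to one variable a
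polynomial in the others and leaves the others fixed. The group $\EA_n(\K)$
generated by these maps contains $\SL_n(\K)$ and all unitriangular maps, and
diagonal matrices normalize it. Hence each tame map is an element of
$\EA_n(\K)$ times a diagonal matrix, and taking Jacobian determinants gives
$\EA_n(\K)=\TA_n(\K)\cap\SA_n(\K)$.
\end{itemize}

The next definition is the usual Engel condition of group theory.

\begin{definition}
Let $\phi,\zeta\in\GA_n(\K)$. We call $\phi$ \emph{$\zeta$-Engel} if the
sequence given by $\phi_0=\phi$ and $\phi_{k+1}=[\phi_k,\zeta]$ reaches the
identity (where it then stays).
\end{definition}

This property is preserved when $\phi$ and $\zeta$ are conjugated by the same
automorphism.

\begin{example}
For $\phi=(x_1,x_2+x_1^2)$ and $\zeta=(x_1+1,x_2)$, we get
$\phi_1=(x_1,x_2+2x_1+1)$, $\phi_2=(x_1,x_2+2)$ and $\phi_3=\id$.
\end{example}

We need just two facts about triangular maps. The second rests on the same
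degree computation as \cite[Section~2]{Lewis}.

\begin{lemma}\label{lem:triangular}
Let $\beta$ be $1$-triangular.
\begin{enumerate}[(a)]
\item There is a nontrivial translation $\gamma$ such that
$\beta\gamma\beta^{-1}$ is a translation.
\item For all translations $\gamma$ and $\delta$, the map
$\beta\gamma\beta^{-1}$ is $\delta$-Engel.
\end{enumerate}
\end{lemma}

\begin{proof}
Since affine maps normalize $\Tr_n(\K)$, we may take $\beta$ to be triangular.
Then $\beta$ conjugates $(x_1,\ldots,x_{n-1},x_n+1)$ to
$(x_1,\ldots,x_{n-1},x_n+a_n)$, which gives (a).

In (b), the map $\beta\gamma\beta^{-1}$ and its iterated commutators with
$\delta=(x_1+b_1,\ldots,x_n+b_n)$ are unitriangular. If a unitriangular map $u$
begins with the components $x_1,\ldots,x_{i-1},x_i+P$, then $[u,\delta]$ begins
with
\[
x_1,\ \ldots,\ x_{i-1},\quad
x_i+P(x_1+b_1,\ldots,x_{i-1}+b_{i-1})-P(x_1,\ldots,x_{i-1}).
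\]
Thus $P$ is replaced by zero or by a polynomial of smaller degree, and after
finitely many commutators the first $i$ components are $x_1,\ldots,x_i$.
Applying this for $i=1,\ldots,n$ in turn, we reach the identity.
\end{proof}

\section{The group $\SLIN_n(\K)$}

The following criterion forces a normal subgroup of $\SA_n(\K)$ to contain
$\EA_n(\K)$, and hence $\SLIN_n(\K)$. It merges Lewis's treatment of parabolic
maps \cite[Section~4]{Lewis} with the known fact that the normal closure of the
translations contains the elementary maps; for the latter, see
\cite[Lemma~30]{FurterLamy}, \cite[Section~3]{Lewis} and
\cite[Section~3.3]{Blanc}.

\begin{lemma}\label{lem:centralizer}
Let $N$ be a normal subgroup of $\EA_n(\K)$, and let $\zeta$ be conjugate in
$\TA_n(\K)$ to a nontrivial translation. If some $\psi\in N$ other than the
identity commutes with $\zeta$, then $N=\EA_n(\K)$.
\end{lemma}

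\begin{proof}
Write $y=(x_1,\ldots,x_{n-1})$, put $\epsilon_f=(y,x_n+f(y))$ for $f\in\K[y]$,
and let $V=\{f\in\K[y] : \epsilon_f\in N\}$. Every elementary map is conjugate
to some $\epsilon_f$ by a signed permutation matrix in $\SL_n(\K)$, so we must
show that $V=\K[y]$. If an automorphism has the form
$\sigma=(H(y),x_n+h(y))$, then $\epsilon_f\sigma=\sigma\epsilon_{f\circ H}$,
and therefore
\begin{equation}\label{eq:comm}
[\epsilon_f,\sigma]=\epsilon_{f\circ H-f}.
\end{equation}
In particular, $f\circ H-f\in V$ whenever $f\in V$ or $\sigma\in N$.

We have $\zeta=\rho\epsilon_1\rho^{-1}$ for some tame $\rho$. The maps
$(ax_1,x_2,\ldots,x_n)$ commute with $\epsilon_1$, so $\rho$ can be chosen
special. Replacing $\psi$ by $\rho^{-1}\psi\rho\in N$, we may assume that
$\zeta=\epsilon_1$. Write $\psi=(x_1+h_1,\ldots,x_n+h_n)$. Commuting with
$\epsilon_1$ means that $h_i(y,x_n+1)=h_i(y,x_n)$ for all $i$, and in
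characteristic zero this gives $h_i\in\K[y]$. Now \eqref{eq:comm} with
$\sigma=\psi$ and $f=x_i$ shows that $h_1,\ldots,h_{n-1}\in V$. If these all
vanish, then $\psi=\epsilon_{h_n}$ and $0\neq h_n\in V$. In either case
$V\neq\{0\}$.

Let $f$ be a nonzero element of $V$ of least degree. For each $b\in\K^{n-1}$,
applying \eqref{eq:comm} with $\sigma=(y+b,x_n)$ puts $f(y+b)-f(y)$ in $V$, so
this difference is zero by minimality. Hence $f$ is constant. Thus $N$ contains
one nontrivial translation, and so all translations.

We can now apply \eqref{eq:comm} with $\sigma=(x_1+1,x_2,\ldots,x_n)\in N$ and
arbitrary $f$: the set $V$ contains the image of the operator
$f\mapsto f(x_1+1,x_2,\ldots,x_{n-1})-f$ on $\K[y]$. This operator is
surjective, since it is $\K[x_2,\ldots,x_{n-1}]$-linear and sends
$\binom{x_1}{j+1}$ to $\binom{x_1}{j}$ for every $j\geq 0$.
\end{proof}

\section{Main Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
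Let $N$ be the normal closure of $\theta$ in
$\EA_n(\K)=\TA_n(\K)\cap\SA_n(\K)$, and write
$\theta=\beta_1\beta_2\beta_3\beta_4$ as a product of $1$-triangular maps. By
Lemma~\ref{lem:triangular}(a), there are nontrivial translations $\gamma$ and
$\delta$ for which $\gamma'=\beta_4\gamma\beta_4^{-1}$ and
$\delta'=\beta_2\delta\beta_2^{-1}$ are translations. Set
\[
\zeta=\beta_1\delta'\beta_1^{-1}
=(\beta_1\beta_2)\,\delta\,(\beta_1\beta_2)^{-1}\in\EA_n(\K).
\]
Lemma~\ref{lem:triangular}(b), applied to $\beta_1^{-1}$ and to $\beta_3$,
shows that $\beta_1^{-1}\gamma\beta_1$ is $\delta'$-Engel and that
$\beta_3\gamma'\beta_3^{-1}$ is $\delta$-Engel. Conjugating the first statement
by $\beta_1$ and the second by $\beta_1\beta_2$, we find that
\emph{$\gamma$ and $\theta\gamma\theta^{-1}$ are both $\zeta$-Engel}. In other
words, the two sequences in $\EA_n(\K)$ given by
\[
u_0=\gamma,\quad u_{k+1}=[u_k,\zeta]
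\qquad\text{and}\qquad
v_0=\theta\gamma\theta^{-1},\quad v_{k+1}=[v_k,\zeta]
\]
are eventually the identity. Since $\theta\in N$, we have $u_0\equiv v_0$
modulo $N$, and hence $u_k\equiv v_k$ modulo $N$ for every $k$.

If $u_0=v_0$, then $\theta$ commutes with $\gamma$. Otherwise, let $k$ be the
last index with $u_k\neq v_k$. The equality $u_{k+1}=v_{k+1}$ reads
\[
u_k^{-1}\zeta^{-1}u_k=v_k^{-1}\zeta^{-1}v_k,
\]
so the nontrivial element $v_ku_k^{-1}$ of $N$ commutes with $\zeta$. In both
cases Lemma~\ref{lem:centralizer} gives $N=\EA_n(\K)$.

It follows that
$\langle\theta\rangle^S=\langle\EA_n(\K)\rangle^S\supseteq\SLIN_n(\K)$. Taking
for $\theta$ a nontrivial element of $\SL_n(\K)$ shows that the last inclusion
is an equality.
\end{proof}

\end{document}
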